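# Zero sets of Witten spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider asymptotically flat spin manifolds of dimension 3 with one end and non-negative scalar curvature. The harmonic spinors in Witten's proof of the positive energy theorem yield Nester's special orthonormal frames exactly when they have no zeros. We prove that for a generic metric they have none, also within the class of time-symmetric vacuum data. In contrast, we prove that every link in $\mathbb R^3$ is the zero set of the Witten spinors of some time-symmetric vacuum data. Thus special frames need not exist. Arbitrarily close to these data we find special frames in every homotopy class. We also find vacuum data with non-zero mean curvature for which no small perturbation makes all Witten spinors free of zeros.

## 1 Overview

Witten's proof of the positive energy theorem uses harmonic spinors which are asymptotically constant ([Wi], [PT]). In dimension 3 a spinor without zeros determines an orthonormal frame. The frames obtained from Witten spinors are the *special orthonormal frames* introduced by Nester as a canonical gauge for initial data in general relativity ([Ne], [DM]). The existence of this gauge is therefore a question about zero sets.

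Hermann raised this question as one of the two motivations for his work on eigenspinors for generic metrics ([He1], Section 3.2). He observed that zeros are easy to produce if there are several ends. For one end he left open whether zeros can occur at all, and whether they are absent for generic metrics. In this article we answer both questions.

Let $M$ be a connected spin manifold of dimension 3 with one Euclidean end, and let $R(M)$ be the space of asymptotically flat metrics on $M$ (see Section 2.2). Denote by $R_+(M)$ the subset where $\mathrm{scal}\ge0$ and by $R_0(M)$ the subset where $\mathrm{scal}=0$. The elements of $R_0(M)$ are the time-symmetric solutions of the vacuum constraint equations. For $g\in R_+(M)$ all non-trivial Witten spinors have the same zero set $Z(g)$.

**Theorem 1.1.** *The metrics with $Z(g)=\emptyset$ form an open and dense subset of $R_+(M)$, and also of $R_0(M)$.*

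By a result of Bär [Bä] the set $Z(g)$ has dimension at most one. Our main result shows that this bound is attained by vacuum data on $\mathbb R^3$, with no restriction on the knot type.

**Theorem 1.2.** *For every non-empty smooth link $\mathcal L\subset\mathbb R^3$ there exists $g_{\mathcal L}\in R_0(\mathbb R^3)$, conformally flat outside a compact set, with $Z(g_{\mathcal L})=\mathcal L$. In particular $g_{\mathcal L}$ admits no special orthonormal frame.*

If $M=\mathbb R^3$ and $Z(g)=\emptyset$, then for a Witten spinor $\psi\neq0$ the map $\psi/|\psi|$ extends to a map $S^3\to S^3$. Its degree $\deg(g)$ is the homotopy class of the special frame. It is locally constant in $g$.

**Theorem 1.3.** *For every $m\in\mathbb Z$, every neighborhood of $g_{\mathcal L}$ in $R_0(\mathbb R^3)$ contains a metric $g$ with $Z(g)=\emptyset$ and $\deg(g)=m$.*

Hence the generic set of Theorem 1.1 has infinitely many components in $R_0(\mathbb R^3)$. Zeros cannot be avoided along a path of vacuum data which joins two of them.

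For general initial data $(g,K)$ the Witten spinors are the asymptotically constant solutions of
$$D^g\psi+\tfrac i2(\mathrm{tr}^gK)\,\psi=0,\tag{1}$$
where the sign is a matter of convention. Here genericity fails.

**Theorem 1.4.** *There is an asymptotically flat solution $(g,K)$ of the vacuum constraint equations on $\mathbb R^3$ such that, for all data in a neighborhood of $(g,K)$, some non-trivial Witten spinor has a zero.*

The closest earlier results are the following. Hermann proved that on closed spin manifolds of dimension 2 or 3 the non-harmonic eigenspinors of a generic metric are nowhere zero ([He1], [He2]). His proof uses conformal deformations, which do not move the zeros of harmonic spinors. Frauendiener, Nester and Szabados [FNS] found Witten spinors without zeros on several maximal, conformally flat data sets, and studied the influence of boundary conditions. In [Pe] it is asserted that the special frame exists on every maximal asymptotically flat data set satisfying the dominant energy condition. Theorem 1.2 shows that this cannot hold. We make no claim about the position of our zeros relative to minimal surfaces.

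The main idea of the proof of Theorem 1.2 is as follows. Witten spinors are conformal images of Green's functions on $S^3$. We insert into $S^3$ a long neck of flat tori whose shape changes slowly. The neck acts as a filter which transmits only one pair of Fourier modes. We can choose these modes so that they vanish to high order along a circle, while the Yamabe constant stays positive. Next we show that two nearby harmonic spinors can be glued by a small change of the metric. Near a zero of high order this allows us to insert any harmonic polynomial, and then a harmonic spinor vanishing on $\mathcal L$.

The use of the Cauchy–Kovalevskaya and Runge theorems in the last step follows Enciso and Peralta-Salas [EP]. The gluing is in the spirit of Corvino [Co] and rests on Gromov's implicit function theorem.

The article is organized as follows. Section 2 fixes the notation. Theorem 1.1 is proved in Section 3. The gluing is carried out in Section 4 and the neck is constructed in Section 5. Section 6 contains the proofs of Theorems 1.2–1.4.

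## 2 Recapitulation of some facts

### 2.1 Spinors and frames

We write $\langle\cdot,\cdot\rangle$ for the real part of the hermitian metric on the spinor bundle. The complex structure and the quaternionic structure $J$ generate a parallel right action of $\mathbb H$ which commutes with Clifford multiplication. Let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the imaginary units. If $\psi(x)\ne0$ and $(e_a)$ is an orthonormal basis at $x$, then $\{\psi,e_a\cdot\psi\}$ and $\{\psi,\psi\mathbf i_a\}$ are orthogonal real bases of the fibre.

On $\mathbb R^3=\mathbb C\times\mathbb R$, with coordinates $(z,x_3)$, the vector $(w,s)$ acts on $\mathbb C^2$ by $-i\begin{pmatrix}s&\bar w\\ w&-s\end{pmatrix}$. Then $e_1\cdot e_2=e_3$, and $\eta=(\eta_1,\eta_2)$ is harmonic if and only if
$$\partial_3\eta_1+2\partial\eta_2=0,\qquad 2\bar\partial\eta_1=\partial_3\eta_2.\tag{2}$$
In particular $\chi_k:=(z^k,0)$ is harmonic.

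Spinors for different metrics are identified as in [BG] and [He1], Section 2.3. If $\psi$ is harmonic for $g$, then $u^{-2}\psi$ is harmonic for $u^4g$. Let $\dot D$ be the derivative of the Dirac operator in the direction of a compactly supported symmetric tensor $h$. The variation formula given there and an integration by parts yield
$$\int\langle\dot D\psi,\eta\rangle\,\mathrm{dv}=-\frac12\int(h,Q_{\psi,\eta})\,\mathrm{dv},\tag{3}$$
where $Q_{\psi,\eta}$ is the symmetric tensor with
$$2Q_{\psi,\eta}(X,X)=\langle X\cdot\nabla_X\psi,\eta\rangle+\langle X\cdot\nabla_X\eta,\psi\rangle.$$

We next recall the relation between spinors and frames (see [DM], [Li]). Let $\omega_a(\psi)$ be the Hodge dual of the one-form $Y\mapsto\langle Y\cdot\psi,\psi\mathbf i_a\rangle$. Where $\psi\ne0$, the equations $e_a\cdot\psi=\psi\mathbf i_a$ define an oriented orthonormal frame. With $\vartheta^a:=|\psi|e^a$ we have $\omega_a=\vartheta^b\wedge\vartheta^c$ for $(a,b,c)$ cyclic. Put $H:=\sum_a\vartheta^a\wedge d\vartheta^a$. Then
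$$d\omega_a=2\langle D\psi,\psi\mathbf i_a\rangle\,\mathrm{dv},\qquad H=4\langle D\psi,\psi\rangle\,\mathrm{dv}.\tag{4}$$
The first identity is the product rule. The second follows from the local formula for the spinor connection in the frame $(e_a)$. Thus $\psi$ is harmonic if and only if $d\omega_a=0$ for all $a$ and $H=0$.

Conversely, every triple $\omega$ of two-forms close to $(\omega_a(\psi))$ comes from a unique oriented coframe $\vartheta$. We therefore write $H=H(\omega)$. Together with a positive function $\rho$, the triple determines the metric $\rho^{-2}\sum(\vartheta^a)^2$ and, up to sign, a spinor of length $\rho$.

### 2.2 Witten spinors

Let $M$ be diffeomorphic, outside a compact set, to the exterior of a ball in $\mathbb R^3$. Fix $\tau\in(\frac12,1)$. Let $R(M)$ be the set of smooth metrics with $\partial^j(g-g_{\mathrm{eucl}})=O(r^{-\tau-j})$ for all $j$, with the topology of these weighted norms. Second fundamental forms are treated in the same way, with $\tau+1$ in place of $\tau$.

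Let $L^g=8\Delta^g+\mathrm{scal}^g$ be the conformal Laplacian. For $g\in R_+(M)$ the operators
$$L^g:C^{j+2,\alpha}_{-\tau}\to C^{j,\alpha}_{-\tau-2},\qquad D^g:C^{j+1,\alpha}_{-\tau}\to C^{j,\alpha}_{-\tau-1}$$
between weighted Hölder spaces are isomorphisms ([PT], [Ba], [LP]). The same then holds for all nearby metrics.

Hence for every constant spinor $\gamma$ on the end there is a unique harmonic spinor $\psi$ with $\psi-\gamma\in C^{1,\alpha}_{-\tau}$, the *Witten spinor* for $\gamma$. It depends continuously on $g$. Any two non-trivial Witten spinors differ by a constant quaternion, so $Z(g)$ is well defined.

A *special orthonormal frame* is a frame which tends to the coordinate frame at infinity and satisfies
$$\sum e^a\wedge de^a=0,\qquad d(\rho^2*e^a)=0$$
for some positive function $\rho$ tending to $1$. By (4) it gives a nowhere vanishing harmonic spinor with a limit at infinity. By the maximum principle this is a Witten spinor. So on $\mathbb R^3$ a special frame exists if and only if $Z(g)=\emptyset$.

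### 2.3 Green's function on the sphere

Let $\hat g$ be a metric on $S^3$ which is flat near a point $p$. We call it *Yamabe positive* if
$$E^{\hat g}(v):=\int\big(8|dv|^2+\mathrm{scal}\,v^2\big)\,\mathrm{dv}>0\quad\text{for all }v\neq0.$$
Then $L^{\hat g}$ has a positive Green's function $\Gamma$ with pole $p$, which we normalize by $|x|\Gamma\to1$. In inverted coordinates, $\Gamma^4\hat g$ is an element of $R_0(\mathbb R^3)$ which is conformally flat outside a compact set.

A *Green spinor* is a harmonic spinor on $S^3\setminus\{p\}$ which near $p$ differs by a smooth spinor from $-\frac{x\cdot\phi}{4\pi|x|^3}$, for some $\phi\ne0$. Multiplication by $\Gamma^{-2}$ identifies the Green spinors with the non-trivial Witten spinors of $\Gamma^4\hat g$.

### 2.4 Two tools

We use the Runge theorem of Lax and Malgrange ([La], [Ma]) in the following form.

**Theorem 2.1.** *Let $U$ be a connected non-compact Riemannian spin manifold. Let $A\subset U$ be a compact set such that no component of $U\setminus A$ is relatively compact. Then every harmonic spinor near $A$ is a $C^\infty$-limit on $A$ of harmonic spinors on $U$.*

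For $U=\mathbb R^3$ we may take harmonic polynomials, by truncating Taylor series.

The next statement is a special case of Gromov's implicit function theorem, including its continuity and locality assertions ([Gr], Section 2.3.2).

**Theorem 2.2.** *Let $\mathcal D$ be a smooth non-linear differential operator between vector bundles over a manifold $C$, with $\mathcal D(0)=0$. Assume that for all sections $\alpha$ whose jets lie in an open neighborhood of the jets of $0$, the linearization of $\mathcal D$ at $\alpha$ has a right inverse. Assume that this inverse is a linear differential operator of fixed order whose coefficients are smooth functions of a finite jet of $\alpha$.*

*Let $\alpha_j\to0$ in $C^\infty$, and let all $\mathcal D(\alpha_j)$ be supported in a fixed compact set. Then for large $j$ there are smooth solutions of $\mathcal D(\tilde\alpha_j)=0$ which tend to $0$ in $C^\infty$ and agree with $\alpha_j$ outside a fixed compact set.*

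## 3 Witten spinors for generic metrics

As in [He1] we combine a transversality argument with the expansion of Green's function. We use all deformations of the metric, and afterwards restore the scalar curvature by a conformal change.

Let $g\in R_+(M)$ and let $\psi\ne0$ be a Witten spinor. For small compactly supported $h$, let $\psi_h$ be the Witten spinor of $g+h$ with the same limit.

**Lemma 3.1.** *Let $\psi(x_0)=0$ and let $W$ be an open neighborhood of $x_0$. Then the linear map $h\mapsto\frac{d}{dt}\psi_{th}(x_0)|_{t=0}$, defined on tensors with compact support in $W\setminus\{x_0\}$, is surjective.*

*Proof.* Assume that its image is orthogonal to some $\phi\neq0$. Define $\eta$ by
$$\int\langle\varphi,\eta\rangle\,\mathrm{dv}=\langle(D^{-1}\varphi)(x_0),\phi\rangle\quad\text{for all compactly supported }\varphi.$$
Then $D\eta=\delta_{x_0}\phi$. The derivative of $\psi_{th}$ is $-D^{-1}\dot D\psi$, so (3) gives $Q_{\psi,\eta}=0$ on $W\setminus\{x_0\}$.

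In normal coordinates the leading term of $\eta$ is a multiple of $\eta_0=|x|^{-3}x\cdot\phi$ ([He1], Section 5.3). By strong unique continuation, the leading term of $\psi$ is a homogeneous polynomial $P\ne0$ of some degree $k$, which is harmonic for the Euclidean Dirac operator. By rescaling and elliptic estimates we obtain $Q_{P,\eta_0}=0$ on $\mathbb R^3\setminus\{0\}$.

Let $|x|=1$. By homogeneity,
$$0=2Q_{P,\eta_0}(x,x)=(k+2)\langle P,\phi\rangle .$$
Thus $\langle P,\phi\rangle$ vanishes identically. For $Y\perp x$ we find
$$\begin{aligned}0=4Q_{P,\eta_0}(x,Y)&=\langle\nabla_YP,\phi\rangle+k\langle Y\cdot P,x\cdot\phi\rangle+\langle x\cdot Y\cdot\phi,P\rangle-2\langle Y\cdot x\cdot\phi,P\rangle\\&=(k+3)\langle P,x\cdot Y\cdot\phi\rangle .\end{aligned}$$
Since $x\cdot Y$ acts as the vector $x\times Y$, it follows that $P=a\,x\cdot\phi$, with a real function $a$ which is homogeneous of degree $k-1$. But then
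$$0=\langle DP,\phi\rangle=-(k+2)\,a\,|\phi|^2.$$
Hence $P=0$, which is a contradiction. ∎

**Lemma 3.2.** *Let $A\subset M$ be closed and let $W$ be an open set containing the zeros of $\psi$ in $A$. Then there are arbitrarily $C^\infty$-small tensors $h$, supported in a fixed compact subset of $W$, such that $\psi_h$ has no zeros in $A$.*

*Proof.* The set $Z$ of zeros of $\psi$ in $A$ is compact. By Lemma 3.1 there are $h_1,\dots,h_m$, supported in $W$, such that $(t,x)\mapsto\psi_{\sum t_ih_i}(x)$ is transverse to the zero section in a neighborhood of $\{0\}\times Z$. The real rank of the spinor bundle is $4$, so the zeros in this neighborhood form a manifold of dimension $m-1$. Its projection to $\mathbb R^m$ has measure zero. For small $t$ all zeros in $A$ lie in this neighborhood, because the spinors converge uniformly as $t\to0$. ∎

*Proof of Theorem 1.1.* Openness holds because $\psi$ depends continuously on $g$ in the supremum norm and has a non-zero limit.

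For density, choose $h$ by Lemma 3.2 with $A=M$ and solve $L^{g+h}u=\mathrm{scal}^g$ with $u\to1$ at infinity. As $h\to0$ we have $u\to1$ in all weighted norms. The metric $u^4(g+h)$ has scalar curvature $u^{-5}\mathrm{scal}^g$. So it lies in $R_+(M)$, and it lies in $R_0(M)$ if $g$ does. Its Witten spinor $u^{-2}\psi_h$ has no zeros. ∎

## 4 Gluing of harmonic spinors

Let $\omega$ be a triple of closed two-forms given by a coframe $\vartheta$. For a triple $\alpha$ of one-forms put
$$\mathcal D(\alpha):=H(\omega+d\alpha).$$
We compute the formal adjoint $\mathcal P^*$ of the linearization at $0$. For a function $f$ and a compactly supported variation $\dot\vartheta$, integration by parts gives
$$\int f\dot H=\int\sum_a\dot\vartheta^a\wedge(2f\,d\vartheta^a+df\wedge\vartheta^a)=\int\sum_a\dot\omega_a\wedge\beta^a(f).\tag{5}$$
Here we used $\dot\omega_a=\sum\epsilon_{abc}\dot\vartheta^b\wedge\vartheta^c$. We have $\beta^a(f)=*(df\wedge\vartheta^a)+fs^a$, where $*$ refers to the metric $\sum(\vartheta^a)^2$ and the one-forms $s^a$ depend only on $\vartheta$ and $d\vartheta$. Thus $\mathcal P^*f=(d\beta^a(f))_a$.

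If $f_{ab}$ denotes the second derivatives in this coframe, then
$$d\beta^a(f)=\sum_b\Big(f_{ab}-\delta_{ab}\sum_cf_{cc}\Big)\omega_b+\text{terms of lower order}.$$
So $\mathcal P^*f$ and the 1-jet of $f$ determine all second derivatives of $f$.

**Definition 4.1.** A harmonic spinor $\psi$ is *flexible* at a point $x$ if $\psi(x)\neq0$ and, for the triple $\omega(\psi)$ and some $m$, the linear map $j^{m+2}_xf\mapsto j^m_x(\mathcal P^*f)$ is injective.

Injectivity for $m$ implies injectivity for $m+1$, and it is an open condition on a finite jet of $\omega$. Flexibility is preserved by isometries, by constant rescalings of the metric, and by multiplication of $\psi$ with a non-zero constant quaternion.

**Lemma 4.2.** *For $k\ge1$ the spinor $\chi_k=(z^k,0)$ on $\mathbb R^3$ is flexible at every point with $z\ne0$.*

*Proof.* Assume that it is not flexible at such a point $x$. The kernels of the maps in Definition 4.1 embed into the space of 1-jets, where they form a decreasing sequence of non-zero subspaces. Hence $\mathcal P^*f=0$ has a non-zero formal power series solution at $x$. This equation expresses all second derivatives of $f$ by lower ones, with analytic coefficients. So the series converges on a small ball.

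On this ball write $\beta^a(f)=dv^a$. By (5), every compactly supported variation satisfies $\int f\dot H+\sum_a\int v^a\,d\dot\omega_a=0$. Put
$$\eta:=\chi_k\Big(4f+2\sum_av^a\mathbf i_a\Big).$$
By (4) we get $\int\langle\dot D\chi_k+D\dot\psi,\eta\rangle=0$ for all compactly supported variations $h$ of the metric and $\dot\psi$ of the spinor. Therefore $D\eta=0$ and $Q_{\chi_k,\eta}=0$. We show that this implies $\langle\eta,\chi_k\rangle=0$. Then $f=0$, which is a contradiction.

Let $F=z^k$ and write $\eta=\bar F(A,B)$. For a constant vector $X=(w,s)$ we have
$$2Q_{\chi_k,\eta}(X,X)=\mathrm{Im}\big[\bar F^2\,(w\partial+\bar w\bar\partial+s\partial_3)(sA+\bar wB)\big].$$
Comparing coefficients, we obtain
$$\bar\partial B=0,\qquad \bar F^2\partial B\in\mathbb R,\qquad \bar F^2\partial A=F^2\,\overline{(\bar\partial A+\partial_3B)}.\tag{6}$$
By the first two equations, $\partial B/F^2$ is real and holomorphic in $z$. So $\partial B=c(x_3)F^2$. Now (2) gives $\partial_3A=-2cF^2$ and
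$$\partial_3^2B=-4kc\,F^2/\bar z .$$
The left hand side is holomorphic in $z$, so $c=0$. Hence $B$ depends only on $x_3$, and $b:=\partial_3B$ is constant. By (2) again,
$$\eta_1=G(z)+\frac{b}{2(k+1)}\bar z^{k+1}$$
with $G$ holomorphic. The third equation of (6) becomes
$$\bar FG'+F'\bar G=\frac{2k+3}{2(k+1)}\,\bar b\,z^{2k}.$$
Applying $\bar\partial$, we see that $G'/F'$ is purely imaginary and thus constant. So $G=ic'F+G_0$ with $c'\in\mathbb R$ and $G_0\in\mathbb C$. The left hand side now equals $kz^{k-1}\bar G_0$. Therefore $b=G_0=0$ and $\eta_1=ic'F$. This gives $\langle\eta,\chi_k\rangle=0$. ∎

In the following let $(U,g)$ be a Riemannian spin manifold of dimension 3. Let $S\Subset U$ be an open tubular neighborhood of a link, let $S'\subset S$ be a smaller concentric closed one, and put $C:=S\setminus S'$.

**Proposition 4.3.** *Let $\chi$ be a harmonic spinor on $U$ which is flexible at all points of $\overline C$. Let $\psi_j$ and $\psi_j'$ be harmonic spinors on $U$ converging to $\chi$ in $C^\infty_{\mathrm{loc}}$. Then for large $j$ there are metrics $g_j$ and $g_j$-harmonic spinors $\tilde\psi_j$ on $U$ such that:*

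1. *$g_j=g$ outside a compact subset of $C$;*
2. *$\tilde\psi_j=\psi'_j$ on $S'$ and $\tilde\psi_j=\psi_j$ on $U\setminus S$;*
3. *$g_j\to g$ and $\tilde\psi_j\to\chi$ in $C^\infty(\overline C)$.*

*Proof.* Put $\omega:=\omega(\chi)$. By (4) the forms $\omega(\psi_j)-\omega$ and $\omega(\psi_j')-\omega$ are closed, also across the zeros of the spinors. A tubular neighborhood of a link has vanishing second cohomology. So near $\overline S$ these forms have primitives $a_j$ and $a_j'$ which tend to $0$ in $C^\infty$.

Let $\varrho$ be a cut-off function equal to $1$ near $S'$ and to $0$ near $U\setminus S$. Put $\alpha_j:=(1-\varrho)a_j+\varrho a_j'$. Then $\mathcal D(\alpha_j)$ is supported in a fixed compact subset of $C$.

By compactness, one integer $m$ works in Definition 4.1 on all of $\overline C$. It also works for $\omega+d\alpha$ if a finite jet of $\alpha$ is small. An injective matrix $T$ has the left inverse $(T^*T)^{-1}T^*$, which depends smoothly on $T$. Thus the adjoint of the linearization at $\alpha$ has a left inverse which is a differential operator depending smoothly on a finite jet of $\alpha$. Taking formal adjoints gives the right inverse required in Theorem 2.2.

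We obtain $\tilde\alpha_j$ with $H(\omega+d\tilde\alpha_j)=0$, which agrees with $\alpha_j$ near $\partial C$. Let $g_j$ and $\tilde\psi_j$ be determined on $C$ by the triple $\omega+d\tilde\alpha_j$ and the function $\rho=(1-\varrho)|\psi_j|+\varrho|\psi'_j|$. We choose the sign so that $\tilde\psi_j$ is close to $\chi$. By (4) this spinor is harmonic. Near $\partial C$ we recover $g$ and the given spinors. ∎

## 5 Green's function on spheres with a long neck

Fix $k\ge1$. Let $T^2=\mathbb R^2/2\pi\mathbb Z^2$ with coordinates $(\theta,y)$. We write
$$S^3=V\cup\big([0,\ell]\times T^2\big)\cup V',$$
where $V$ and $V'$ are solid tori. The $\theta$-circles bound discs in $V$ and the $y$-circles bound discs in $V'$. Put $X_t:=V\cup([0,t]\times T^2)$.

Our metrics will be $T^2$-invariant. In an invariant frame, spinors are antiperiodic in $\theta$ and in $y$. They split into components proportional to $e^{i(\mu\theta+\nu y)}$, where
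$$\xi=(\mu,\nu)\in\Lambda:=(\mathbb Z+\tfrac12)^2 .$$
We call $\xi$ the *type* of the component. The Dirac operator preserves types, and $J$ maps type $\xi$ to type $-\xi$. For each type the Dirac equation is a linear ordinary differential equation. Put $\xi^*:=(k+\frac12,\frac12)$.

**The first solid torus.** On $V$ we take the metric
$$dr^2+a(r)^2(d\theta+\kappa\,dy)^2+dy^2,\qquad\kappa=\frac1{2k+1}.$$
Here $a$ is concave, $a(r)=r$ near $0$, and $a=1$ near the boundary. Let $\gamma_0$ be the induced metric on the boundary. It has determinant $1$.

On an open tube $U$ around the core the metric is flat, with local Euclidean coordinates $z=re^{i(\theta+\kappa y)}$ and $x_3=y$. In the polar frame, the non-zero component of $\chi_k$ is $r^ke^{i(k+1/2)(\theta+\kappa y)}$. So $\chi_k$ is well defined on $U$ and has type $\xi^*$.

The second solution of this type is $(0,\bar z^{-k-1})$, which is singular. Hence every smooth harmonic spinor on $U$ which contains only the types $\pm\xi^*$ is of the form $\chi_kq$ with $q\in\mathbb H$.

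**The second solid torus.** The elements of $\Lambda$ on the line $\mathbb R\xi^*$ are the odd multiples of $\xi^*$. All other elements have distance from this line bounded below. We contract the line and expand its orthogonal complement. This gives a flat metric $\gamma^*$ on $T^2$ of determinant $1$ whose dual norm satisfies
$$\lambda:=|\xi^*|<\lambda':=\min\{|\xi|:\xi\in\Lambda,\ \xi\ne\pm\xi^*\}.$$
Write $\gamma^*=a_0^2(dy+\kappa'd\theta)^2+b_0^2\,d\theta^2$. On $V'$ we take the metric
$$dr^2+\tilde a(r)^2(dy+\kappa'd\theta)^2+b_0^2\,d\theta^2,$$
where $\tilde a$ is concave, $\tilde a(r)=r$ near $0$, and $\tilde a=a_0$ near the boundary. We fix a point $p$ in the flat part of $V'$ near the core, but not on the core.

On both solid tori the scalar curvature is non-negative and not identically zero.

**The neck.** Let $t_0>0$ be a large constant, to be fixed in Lemma 5.1. Choose a smooth path $\gamma_t$, $t\geq 0$, of constant metrics on $T^2$ with determinant $1$. We require that it equals $\gamma_0$ near $t=0$, equals $\gamma^*$ for $t\ge t_1$, and satisfies
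$$\mathrm{tr}\big((\gamma_t^{-1}\dot\gamma_t)^2\big)\le(t+t_0)^{-2}.$$
Such a path exists for some $t_1$, because $\int_0^\infty(t+t_0)^{-1}dt=\infty$. On the neck we take the metric $dt^2+\gamma_t$. Its scalar curvature is $-\frac14\mathrm{tr}((\gamma_t^{-1}\dot\gamma_t)^2)$.

For $\ell>t_1+1$ we have now defined a metric $\hat g_\ell$ on $S^3$. Constants in this section may depend on $k$, but not on $\ell$.

**Lemma 5.1.** *If $t_0$ is large, there is $c>0$ such that for all $t\le\ell$ and all functions $v$*
$$\int_{X_t}\big(4|dv|^2+\mathrm{scal}\,v^2\big)\ge c\|v\|^2_{H^1(V)}+\frac34\int_{[0,t]\times T^2}\frac{v^2}{(s+t_0)^2}.\tag{7}$$
*For the integral over $S^3$, the same estimate holds with $t=\ell$ and the additional term $c\|v\|^2_{H^1(V')}$ on the right. In particular $\hat g_\ell$ is Yamabe positive.*

*Proof.* On each solid torus the quadratic form is coercive on $H^1$. Expanding $\int_0^t\big(\partial_sv-\frac{v}{2(s+t_0)}\big)^2ds\ge0$ gives Hardy's inequality
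$$4\int_0^t(\partial_sv)^2\,ds\ge\int_0^t\frac{v^2}{(s+t_0)^2}\,ds-\frac2{t_0}v(0)^2 .$$
On the neck we have $\mathrm{scal}\ge-\frac14(s+t_0)^{-2}$. For large $t_0$ the boundary term is absorbed by the trace inequality on $V$. ∎

**Lemma 5.2.** *There are Green spinors of $\hat g_\ell$ which converge to $\chi_k$ in $C^\infty_{\mathrm{loc}}(U)$ as $\ell\to\infty$.*

*Proof.* By the Schrödinger–Lichnerowicz formula, Kato's inequality and Lemma 5.1, the Dirac operator of $\hat g_\ell$ is invertible and
$$\big\|\,|\varphi|\,\big\|_{H^1(V')}\le C\|D\varphi\|_{L^2}\tag{8}$$
for all smooth spinors $\varphi$.

Near the core of $V'$, separation of variables gives a non-zero smooth harmonic spinor $\sigma$ of type $\xi^*$. Its radial factors are modified Bessel functions or powers of $r$. We extend $\sigma$ to $V'$ by solving the ordinary differential equation. It has no zeros off the core.

Let $\psi$ solve $D\psi=\delta_p\,\sigma(p)$. Denote by $\psi_\xi$ its components on $X_\ell$, and put
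$$N_\xi(t):=\int_{\{t\}\times T^2}|\psi_\xi|^2.$$

Subtract from $\psi$ a fixed cut-off of its singular part and apply (8) and the trace inequality. This gives $\sum_\xi N_\xi(\ell)\le C$. Green's formula on $V'$ gives
$$|\sigma(p)|^2=\Big|\int_{\partial V'}\langle\partial_t\cdot\sigma,\psi\rangle\Big| .$$
Only $\psi_{\xi^*}$ contributes to this integral, so $N_{\xi^*}(\ell)\ge c$.

For $t\ge t_1$ the neck is a flat cylinder. There the Dirac equation reads $\partial_t\psi_\xi=A_\xi\psi_\xi$, where $A_\xi$ is hermitian and $A_\xi^2=|\xi|^2$. Hence
$$N_\xi(t)=a_\xi e^{2|\xi|(t-t_1)}+b_\xi e^{-2|\xi|(t-t_1)},\qquad a_\xi,b_\xi\ge0 .$$
The Schrödinger–Lichnerowicz formula on $X_{t_1}$, Kato's inequality and (7) give
$$\tfrac12N_\xi'(t_1)=\int_{X_{t_1}}\Big(|\nabla\psi_\xi|^2+\tfrac14\mathrm{scal}\,|\psi_\xi|^2\Big)\ge\tfrac c4\|\psi_\xi\|^2_{L^2(V)}.\tag{9}$$
In particular $a_\xi\ge b_\xi$.

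We have $N'_\xi(t_1)\le2|\xi|a_\xi$ and $a_\xi\le e^{-2|\xi|(\ell-t_1)}N_\xi(\ell)$. By (9),
$$\sum_{\xi\ne\pm\xi^*}\|\psi_\xi\|^2_{L^2(V)}\le Ce^{-2\lambda'\ell}.$$
On the other hand,
$$N_{\xi^*}(t_1)\ge e^{-2\lambda(\ell-t_1)}N_{\xi^*}(\ell)\ge c\,e^{-2\lambda\ell}.$$
The metric on $X_{t_1}$ does not depend on $\ell$. Therefore $\psi_{\xi^*}+\psi_{-\xi^*}=\chi_kq_\ell$ on $U$, with $|q_\ell|\ge c\,e^{-\lambda\ell}$.

Since $\lambda<\lambda'$, the Green spinors $\psi q_\ell^{-1}$ converge to $\chi_k$ in $L^2(U)$. Elliptic estimates complete the proof. ∎

We can now show that every harmonic polynomial is locally a limit of Green spinors.

**Proposition 5.3.** *Let $B\subset\mathbb R^3$ be a ball centered at $0$. There is $\varepsilon_B>0$ with the following property. For every harmonic polynomial spinor $P$ there are metrics $\hat g_j$ on $S^3$, flat near $p$, and Green spinors $\psi_j$ such that:*

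1. *$(S^3\setminus\{p\},\hat g_j)$ contains an isometric copy of $\overline B$, on which $\psi_j\to P$ in $C^\infty$;*
2. *for each $j$ there is $c_j>0$ such that $E^{\hat g_j+h}(v)\ge c_j\|v\|^2_{H^1}$ for all $v$ and all $h$ supported in $B$ with $\|h\|_{C^2}<\varepsilon_B$.*

*Proof.* By Sobolev's inequality we can choose $\varepsilon_B$ so that, for all such $h$ and all compactly supported $v$ on $\mathbb R^3$,
$$E^{g_{\mathrm{eucl}}+h}(v)\ge4\int|dv|^2.\tag{10}$$
This inequality is invariant under scaling.

Write $P=P_0+\dots+P_d$ as a sum of homogeneous parts, and take $k=d+1$ in the construction above. Choose Euclidean coordinates $x$ centered at a point of the core of $V$. By Theorem 2.1, the $d$-jets at this point of harmonic spinors on $U$ are dense among the $d$-jets of local harmonic spinors. The latter form a finite dimensional space, so the two spaces coincide. Hence there are harmonic spinors $\tilde P_i$ on $U$ with $\tilde P_i=P_i+O(|x|^{d+1})$.

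For a sequence $\delta_j\to0$ put
$$\psi_j':=\chi_k+\sum_{i=0}^d\delta_j^{\,d+1/2-i}\tilde P_i .$$
Then $\psi'_j\to\chi_k$ on $U$, and
$$\delta_j^{-d-1/2}\psi_j'(\delta_jx)\to P(x)\quad\text{in }C^\infty(\overline B).$$
Let $\ell_j\to\infty$. By Lemma 4.2 and Proposition 4.3 we can glue $\psi_j'$ to the Green spinors of Lemma 5.2, along a fixed collar $C=S\setminus S'$ around the core. We obtain metrics $g_j$ on $S^3$ with Green spinors equal to $\psi_j'$ on $S'$. After multiplying the metrics and the spinors by constants, we have (1), with $\delta_jB$ as the copy of $B$.

It remains to prove (2). We use the cut-off argument known from connected sums (compare [Ko]). For large $j$, Lemma 5.1 shows that $g_j$ is Yamabe positive and that $E^{g_j}(v)\ge c\|v\|^2_{H^1(V)}$, with $c$ independent of $j$.

Let $B'\subset S'$ be a fixed ball around $x=0$. Choose functions with $\varrho_1^2+\varrho_2^2=1$, such that $\varrho_1=1$ near $0$ and $\varrho_1$ is supported in $B'$. Using a logarithmic cut-off, we can make $\|d\varrho_1\|_{L^3}$ and $\|d\varrho_2\|_{L^3}$ as small as we like. For large $j$ we have $\varrho_1=1$ on $\delta_jB$. If $g'$ arises from $g_j$ by a rescaled perturbation as in (2), then
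$$E^{g'}(v)=E^{g'}(\varrho_1v)+E^{g_j}(\varrho_2v)-8\int\big(|d\varrho_1|^2+|d\varrho_2|^2\big)v^2 .$$
By (10) and Sobolev's inequality, the sum of the first two terms is at least $c'\|v\|^2_{L^6(B')}$, with $c'$ independent of $j$, $g'$ and the cut-off. By Hölder's inequality, a suitable cut-off makes the last term at most half of this sum. The first two terms control the $H^1$-norms of $\varrho_1v$ and $\varrho_2v$, uniformly in $g'$. This proves (2). ∎

## 6 Witten spinors with zeros

### 6.1 Links

*Proof of Theorem 1.2.* It suffices to realize a link isotopic to $\mathcal L$, since we can then pull back by a compactly supported diffeomorphism. So let $\mathcal L$ be real-analytic. Choose an analytic oriented orthonormal frame $(\nu_1,\nu_2,\nu_3)$ along $\mathcal L$ with $\nu_3$ tangent. We write nearby points as $s+x_1\nu_1+x_2\nu_2$ with $s\in\mathcal L$.

Let $\phi$ be a constant unit spinor. By the Cauchy–Kovalevskaya theorem there is a harmonic spinor $\chi$ near $\mathcal L$ which equals $x_1\phi$ on the strip $\{x_2=0\}$. The Dirac equation along $\mathcal L$ gives
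$$\chi=x_1\phi-x_2\,\nu_3\cdot\phi+O(x_1^2+x_2^2).\tag{11}$$
Up to a rotation and a constant quaternion, the linear part at each point of $\mathcal L$ is $\chi_1$. After rescaling by the distance to $\mathcal L$, the spinor $\chi$ is $C^\infty$-close to this linear part. By Lemma 4.2 and the openness of flexibility, there is a tubular neighborhood $U$ of $\mathcal L$ such that $\chi$ is flexible, and in particular non-zero, on $\overline U\setminus\mathcal L$.

Let $B\supset\overline U$ be a ball centered at $0$. The complement of $\overline U$ is connected. By Theorem 2.1, $\chi$ is a limit of harmonic polynomials on $\overline U$. Proposition 5.3 and a diagonal argument give metrics $\hat g_j$ with property (2) of that proposition, and Green spinors $\psi_j\to\chi$ on $\overline U$.

For large $j$ the spinor $\psi_j$ has no zeros on $\partial U$. Apply Lemma 3.2 to the scalar-flat metric conformal to $\hat g_j$, with $A$ the complement of $U$ and $W$ the complement of $\overline U$. After an arbitrarily small change of $\hat g_j$, supported away from $\overline U$ and from $p$, we may assume that $\psi_j$ has no zeros outside $U$. We take this change so small that still $\psi_j\to\chi$ on $\overline U$. Since $c_j$ is uniform in $h$, we can also arrange that $\hat g_j+h$ remains Yamabe positive for all $h$ as in (2).

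Choose tubes $S'\subset S\Subset U$ around $\mathcal L$ and apply Proposition 4.3 with $\psi_j'=\chi$. For large $j$ the resulting change of the metric is smaller than $\varepsilon_B$ in $C^2$. Thus the new metric $\hat g$ is Yamabe positive. It has a Green spinor which equals $\chi$ on $S'$ and has no zeros outside $S'$. The zero set of this spinor is exactly $\mathcal L$.

By Section 2.3, $g_{\mathcal L}:=\Gamma^4\hat g$ has the required properties. The copy of $\overline B$ is ambient isotopic to a standard ball, so the link type is the given one. ∎

### 6.2 Homotopy classes of special frames

*Proof of Theorem 1.3.* We keep the notation of the last proof and write $z=x_1+ix_2$. The linear part in (11) is an isometry $A_s$ from the normal plane onto
$$E_s:=\mathrm{span}_{\mathbb R}\{\phi,\nu_3\cdot\phi\}.$$
The orthogonal complement of $E_s$ is spanned by $\nu_1\cdot\phi$ and $\nu_2\cdot\phi$.

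Parametrize one component of $\mathcal L$ analytically by $s\in\mathbb R/2\pi\mathbb Z$. For $m\in\mathbb Z$, let $n_m:=\cos(ms)\nu_1+\sin(ms)\nu_2$ on this component, and $n_m:=\nu_1$ on the others. By the Cauchy–Kovalevskaya theorem and Theorem 2.1, there is a harmonic polynomial $\varphi_m$ with $|\varphi_m-n_m\cdot\phi|<\frac14$ on $\mathcal L$.

Fix thin tubes $S_1'\subset S_1\Subset S'$, independent of $m$. Use Proposition 4.3 to glue $\chi+\varepsilon\varphi_m$ on $S_1'$ to $\chi$ outside $S_1$. As $\varepsilon\to0$ the resulting metrics converge to $\hat g$. Hence the associated scalar-flat metrics $g_{m,\varepsilon}$ converge to $g_{\mathcal L}$ in $R_0(\mathbb R^3)$.

Let $\varrho$ be a cut-off function supported in $S_1$ and equal to $1$ on $S_1'$. On $S_1'$ the model
$$A_sz+\varepsilon\varrho\,n_m\cdot\phi\tag{12}$$
has length at least $(|z|+\varepsilon)/\sqrt2$. There it differs from the glued spinor by at most $\varepsilon/4+C_m\varepsilon|z|+C|z|^2$. On $S_1\setminus S_1'$ both are close to $A_sz$. So for small $\varepsilon>0$ the glued spinor is nowhere zero, and on $S_1$ it is homotopic to (12) through nowhere vanishing spinors. On $\partial S_1$ this homotopy does not depend on $m$. Outside $S_1$ the glued spinor does not depend on $m$ either.

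We compare the degrees by counting the points where (12) is a positive multiple of $\nu_2\cdot\phi$. These are the points of the chosen component with $z=0$ and $ms\equiv\pi/2 \pmod{2\pi}$. There are $|m|$ of them. They are transverse, and they all have the same sign, which changes with the sign of $m$. Thus
$$\deg(g_{m,\varepsilon})=\deg(g_{0,\varepsilon})\pm m$$
with a fixed sign, and every integer occurs. ∎

### 6.3 Data with non-zero mean curvature

*Proof of Theorem 1.4.* Let $g=g_{\mathcal L}$, let $\psi$ be the Witten spinor constructed above, and fix $x_0\in\mathcal L$. On the normal plane at $x_0$, the derivative of $\psi$ is a conformal isomorphism $A$ onto the plane $E=E_{x_0}$.

For a compactly supported real function $f$ put $b:=\frac12D^{-1}(f\psi)$. Let $\eta$ be defined by $x_0$ and $\phi$ as in the proof of Lemma 3.1. Then
$$\langle b(x_0),\phi\rangle=\frac12\int f\langle\psi,\eta\rangle\,\mathrm{dv}.$$
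By (11), the leading term of $\langle\psi,\eta\rangle$ at $x_0$ is a non-zero multiple of $x_2x_3/|x|^3$, where $x_3$ is the coordinate along $\nu_3$. So we can choose $f$ such that $b_0:=b(x_0)$ has a non-zero component $b_E$ in $E$.

Next we construct vacuum data by the conformal method. Let $\mathbb L$ be the conformal Killing operator. The data
$$g_t=u^4g,\qquad K_t=u^{-2}\,\mathbb LW+\tfrac13tf\,g_t$$
satisfy the vacuum constraints if
$$8\Delta u=|\mathbb LW|^2u^{-7}-\tfrac23t^2f^2u^5,\qquad\mathrm{div}\,\mathbb LW=\tfrac23t\,u^6\,df .$$
The linearization at $t=0$, $u=1$, $W=0$ is $(8\Delta,\mathrm{div}\,\mathbb L)$. This is an isomorphism on the weighted spaces of Section 2.2 ([CO], [CIY]). For small $t$ the implicit function theorem gives solutions with $W=O(t)$ and $u=1+O(t^2)$.

After the conformal change, equation (1) becomes $D^g\varphi+\frac i2tfu^2\varphi=0$. Its solutions with the same limits as $\psi$ and $J\psi$ are
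$$\psi_t=\psi-it\,b+O(t^2),\qquad\psi_t'=J\psi-it\,Jb+O(t^2),$$
where the errors are uniform.

Let $\Omega$ be the complex volume form on the fibres for which $\Omega(\varphi,J\varphi')$ is the hermitian product of $\varphi$ and $\varphi'$. Consider the points of the normal disc at $x_0$ with coordinate $tz$. As $t\to0$, locally uniformly in $z$,
$$t^{-2}\,\Omega(\psi_t,\psi'_t)\to|Az|^2-|b_0|^2-2i\langle Az,b_0\rangle .$$
The limit vanishes at the two points where $Az\perp b_E$ and $|Az|=|b_0|$. At these points the gradients of its real and imaginary parts are non-zero and orthogonal. So for small fixed $t>0$, the function $\Omega(\psi_t,\psi'_t)$ has non-zero winding number along the boundary of a small disc.

For all data close to $(g_t,K_t)$, the operator in (1) is still an isomorphism, and the two Witten spinors depend continuously on the data. Hence the winding number is unchanged, and their determinant vanishes at some point of the disc. At this point a non-trivial complex linear combination of the two Witten spinors is zero. ∎
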